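\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Db}{\nabla_{b}}
\newcommand{\Dr}{\nabla_{b}^{r}}
\newcommand{\Dt}{\nabla_{b}^{\bot}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Energy concentration and Sommerfeld condition: a direct proof]
{A direct proof of energy concentration and of the explicit Sommerfeld condition for the electromagnetic Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


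\begin{abstract}
For the equation
\[
(\nabla+ib(x))^{2}u+n(x)u=f,\qquad x\in\Rd,\quad d\geq3,
\]
with an index $n$ whose limit $n_{\infty}(x/|x|)$ at infinity depends on the direction, Zubeldia, extending work of Perthame and Vega, obtained the energy estimate and the radiation condition
\[
\int_{|x|\geq1}|\nabla_{\omega}n_{\infty}|^{2}\frac{|u|^{2}}{|x|}<\infty,
\qquad
\int_{|x|\geq1}\Big|\Db u-in_{\infty}^{1/2}\frac{x}{|x|}u\Big|^{2}\frac{dx}{|x|}<\infty .
\]
We give short self-contained proofs of both. The first follows from a differential inequality on spheres and one tangential multiplier. The second follows from the same inequality and one Fourier cutoff in the radial variable. The eikonal equation and unique continuation are not used, and the angular variation of $n$ need not be small.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior at infinity of solutions of
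\begin{equation}\label{H0}
\Db^{2}u+n(x)u=f,\qquad \Db=\nabla+ib(x),\qquad x\in\Rd,\quad d\geq3,
\end{equation}
for a real magnetic potential $b$ and a positive index of refraction $n$. The case of interest is an index that tends to a nonconstant function $n_{\infty}(\omega)$ of the direction $\omega=x/|x|$. The outgoing solution is obtained by letting $\eps\to0^{+}$ in
\begin{equation}\label{He}
\Db^{2}u+n(x)u+i\eps u=f .
\end{equation}

When $n$ tends to a constant, the outgoing solution is characterized by Sommerfeld's spherical condition; see Eidus \cite{E} and Ikebe and Saito \cite{IS}. For small perturbations of order zero, Saito \cite{S} replaced the radial vector in that condition by the gradient of a solution of the eikonal equation, whose existence is due to Barles \cite{B}. This method is also the one followed more recently in \cite{St}. Herbst \cite{He} showed that the critical points of $n_{\infty}$ govern the scattering, and a microlocal theory for smooth potentials of order zero is developed in \cite{HMV}.

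For $b=0$, Perthame and Vega \cite{PV2} proved that the energy of the solution concentrates in the critical directions. They also deduced from Saito's estimate that a spherical condition still holds. Zubeldia \cite{Z} extended both results to magnetic potentials. Our aim is to prove her two theorems by a shorter route.

We need some notation. Put $r=|x|$, $\Dr u=\omega\cdot\Db u$, $\Dt u=\Db u-\omega\Dr u$ and $\nabla_{\omega}=r\nabla^{\bot}$. With $C(j)=\{2^{j-1}\leq|x|\leq2^{j}\}$, let
\[
\tn{u}^{2}=\sup_{R>0}\frac1R\int_{|x|\leq R}|u|^{2},
\qquad
N(f)=\sum_{j\in\mathbb{Z}}\Big(2^{j}\int_{C(j)}|f|^{2}\Big)^{1/2},
\]
so that $\int|fu|\leq N(f)\tn{u}$. The magnetic field and its tangential part are
\[
B_{jk}=\partial_{k}b_{j}-\partial_{j}b_{k},\qquad (B_{\tau})_{j}=\sum_{k}\omega_{k}B_{kj}.
\]
Throughout, $b\in L^{2}_{loc}(\Rd)$, $B\in L^{1}_{loc}(\Rd\setminus\{0\})$, and $n$ is locally absolutely continuous on almost every ray. Solutions are weak solutions with $u,\Db u\in L^{2}_{loc}$. For $\eps>0$ we mean the unique solution in $H^{1}_{b}=\{u\in L^{2}:\Db u\in L^{2}\}$. The basic hypothesis, as in \cite{Z}, is
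\begin{equation}\label{beta}
\beta:=2\sum_{j\in\mathbb{Z}}\sup_{C(j)}\frac{(x\cdot\nabla n)_{-}+2^{2j}|B_{\tau}|^{2}}{n}<1 .
\end{equation}

The first result is the energy estimate.

\begin{thm}\label{energy}
Assume \eqref{beta}, and that $|B|\leq c/|x|$ for $|x|\geq1$. Let $n_{\infty}\in C^{3}(S^{d-1})$ satisfy
\begin{equation}\label{ninf}
n_{\infty}\geq n_{0}>0,\qquad |n(x)-n_{\infty}(\omega)|\leq n_{\infty}(\omega)\frac{\Gamma}{|x|}.
\end{equation}
Then for $\eps>0$ and $R\geq2\max\{1,2\Gamma\}$ the solution of \eqref{He} satisfies
\begin{equation}\label{energyest}
\int_{|x|\geq R}|\nabla_{\omega}n_{\infty}|^{2}\,\frac{|u|^{2}+|\Db u|^{2}}{|x|}
\leq C(1+\eps)\,N\Big(\frac{f}{n^{1/2}}\Big)^{2},
\end{equation}
where $C$ depends only on $d$, $\beta$, $c$, $\Gamma$, $n_{0}$ and $\|n_{\infty}\|_{C^{3}}$.
\end{thm}

This contains \cite[Theorem 1.1]{Z}, where $|x||B|$ is assumed square summable over the dyadic annuli at infinity and only the term $|u|^{2}$ is estimated. The constant produced there depends on $n$ through the same quantities.

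The second result is the explicit radiation condition.

\begin{thm}\label{sommerfeld}
Assume \eqref{beta}, $n\in C^{2}(\Rd\setminus\{0\})$ and $0<n_{0}\leq n\leq n_{1}$. Suppose that for some $c,\mu>0$ and all $|x|\geq1$,
\begin{gather}
|x||\nabla n|+|x|^{2}|\partial_{r}^{2}n|\leq c,\label{symbol}\\
|B_{\tau}|\leq c|x|^{-1-\mu}.\label{short}
\end{gather}
Let $\delta>0$ and $(1+|x|)^{(1+\delta)/2}f\in L^{2}$. Then \eqref{H0} has a solution satisfying
\begin{equation}\label{rad}
\int_{\Rd}\big|\Db u-in^{1/2}\omega u\big|^{2}\frac{dx}{|x|}\leq C\int_{\Rd}(1+|x|)^{1+\delta}|f|^{2},
\end{equation}
with $C=C(d,\beta,n_{0},n_{1},c,\mu,\delta)$. It is the only solution for which the left-hand side is finite, and it is the weak $L^{2}_{loc}$ limit of the solutions of \eqref{He} as $\eps\to0^{+}$. If moreover $|n-n_{\infty}(\omega)|\leq\Gamma n|x|^{-\nu}$ for some $\nu>0$ and all large $|x|$, then
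\begin{equation}\label{radinf}
\int_{|x|\geq1}\big|\Db u-in_{\infty}^{1/2}\omega u\big|^{2}\frac{dx}{|x|}\leq C'\int_{\Rd}(1+|x|)^{1+\delta}|f|^{2}.
\end{equation}
\end{thm}

In \cite[Theorem 1.4]{Z} one has $n=\lambda(1+\tilde p)$ with $\lambda\in[\lambda_{0},\lambda_{1}]$, and $|\partial^{\alpha}\tilde p|\leq C^{*}|x|^{-|\alpha|}$ for $|\alpha|\leq2$ with $C^{*}$ small. Such indices satisfy our bounds uniformly in $\lambda$. Theorem \ref{sommerfeld} does not require the constant in \eqref{symbol} to be small.

\begin{remark}\label{remshort}
Condition \eqref{short} is not repeated in the statement of \cite[Theorem 1.4]{Z}. The proof there, however, applies \cite[Theorem 1.2]{Z}, which assumes this decay for the whole matrix $B$. The condition cannot be omitted, as we show in Remark \ref{example}. We neither use nor reprove \cite[Theorem 1.2]{Z}, which concerns Saito's nonspherical condition.
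\end{remark}

Let us compare the proofs. In \cite{PV2,Z} the a priori bounds come from two multipliers and the sign of a fourth order distribution. Here they come from differentiating the energy on spheres once. The energy estimate is obtained there from the multiplier $\nabla(rn_{\infty})$ and a further integration by parts on the sphere. We keep only the tangential part of that field. Then $(n-n_{\infty})u$ can be treated as a source, and each critical error is absorbed by the Cauchy--Schwarz inequality.

The larger saving is in Theorem \ref{sommerfeld}. The proof in \cite{Z} needs Barles' solution with bounds on three derivatives, Saito's nonspherical estimate, a compactness argument, decay estimates for the homogeneous equation, and unique continuation. We need none of these. Let $\xi$ be the frequency dual to $r$. Up to tangential terms, which the a priori bounds control, the equation has symbol $(\xi+n^{1/2})(\xi-n^{1/2})$. So $\xi-n^{1/2}$ is controlled wherever $\xi+n^{1/2}$ is invertible. The remaining frequencies are incoming, and one positive commutator removes them.

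The tools have well known origins. The energy on spheres goes back to Kato \cite{K}. It is used for resolvent bounds in \cite{CV,D}, and with magnetic potentials in \cite{CCV}. The weight $\min\{r/R,1\}$ and our treatment of the term in $\eps$ come from \cite{PV1}; for the magnetic Morrey--Campanato estimates see \cite{F,Z}. Gaining decay in the incoming region by commuting with a function of the radial momentum is an idea of microlocal scattering theory, which we take from G\'erard, Isozaki and Skibsted \cite{GIS}; see also \cite{AIIS}. In the radial gauge, and after multiplication of the equation by $r^{2}$, it reduces to estimates for convolutions in one variable.

Section \ref{polar} rewrites the equation in polar coordinates. Theorem \ref{energy} is proved in Section \ref{secenergy}. Section \ref{lap} contains the radiation estimate for $\eps>0$ and the uniqueness result, from which Theorem \ref{sommerfeld} is deduced in Section \ref{secexplicit}. The Appendix proves the integral identities and the convolution estimates.

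\subsection*{Notation}
Constants $C$ never depend on $\eps$ or $f$. We write $S=S^{d-1}$, and $\|\cdot\|_{S}$ is the norm of $L^{2}(S)$. A prime on a function of $(r,\omega)$ means $\partial_{r}$. Repeated indices are summed.

\section{The equation in polar coordinates}\label{polar}

Assume \eqref{beta} and that $n$ is bounded, so that $|B_{\tau}|\leq C/r$. We first remove the radial component of $b$. Fix $\eta\in C_{c}^{\infty}(0,\infty)$ with integral one, and set
\[
\phi(r\omega)=\int\eta(s)\int_{s}^{r}\omega\cdot b(t\omega)\,dt\,ds,
\qquad
A(r,\omega)=r\,(b-\nabla\phi)(r\omega).
\]
Then $A$ is tangent to $S$. Since $b-\nabla\phi$ has the same field as $b$,
\begin{equation}\label{Aprime}
A'=-rB_{\tau}.
\end{equation}
As $\int\eta\phi\,dr=0$, the average $\int\eta A\,dr$ is the tangential part of $\int\eta\,rb\,dr$, which lies in $L^{2}(S)$. Hence $A\in L^{2}_{loc}$ and $\phi\in H^{1}_{loc}$ away from the origin, and the change of gauge is legitimate. Put
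\[
v=r^{\frac{d-1}2}e^{i\phi}u,\qquad g=r^{\frac{d-1}2}e^{i\phi}f,\qquad T=T(r)=\nabla_{\omega}+iA .
\]
Then
\begin{equation}\label{dict}
v'=r^{\frac{d-1}2}e^{i\phi}\Big(\Dr u+\frac{d-1}{2r}u\Big),
\qquad
\frac{Tv}{r}=r^{\frac{d-1}2}e^{i\phi}\,\Dt u,
\end{equation}
and, with $c_{d}=(d-1)(d-3)/4\geq0$, equation \eqref{He} becomes
\begin{equation}\label{ode}
v''+(n+i\eps)v-r^{-2}(T^{*}T+c_{d})v=g .
\end{equation}

By \eqref{Aprime}, $T(r)-T(s)$ is multiplication by a function of size $O(|r-s|)$, so the domain of $T(r)$ does not depend on $r$. For $f\in L^{2}$, difference quotients in $r$ show that $v''$ and $Tv'$ are locally square integrable in $(0,\infty)\times S$. Also $\int|n'|\,dr$ is locally bounded uniformly in $\omega$, because $n$ and $(n')_{-}$ are locally bounded. This justifies the differentiation in the next section.

Finally, the Hardy and diamagnetic inequalities \cite{LL} give $\|u/r\|_{2}\leq\frac{2}{d-2}\|\Db u\|_{2}$ on $H^{1}_{b}$. So $v/r$ and $v'$ are square integrable near $r=0$. In particular $v(0)=0$, and Hardy's inequality on the line gives
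\begin{equation}\label{hardy}
\int_{0}^{R}r^{-2}\|v\|_{S}^{2}\,dr\leq4\int_{0}^{R}\|v'\|_{S}^{2}\,dr .
\end{equation}

\section{The energy estimate. Proof of Theorem \ref{energy}}\label{secenergy}

We begin with the Morrey--Campanato bounds. Write $\cN=N(f/n^{1/2})$.

\begin{pro}\label{apriori}
Assume \eqref{beta}, $n\in L^{\infty}$ and $\eps>0$. Then the solution of \eqref{He} satisfies
\begin{equation}\label{MC}
\tn{\Db u}^{2}+\tn{u/r}^{2}+\tn{n^{1/2}u}^{2}+\int\frac{|\Dt u|^{2}}{r}+\eps\|u\|_{2}\|\Db u\|_{2}
\leq C(\eps+\|n\|_{\infty})\cN^{2},
\end{equation}
with $C=C(d,\beta)$. Moreover $\eps\|u\|_{2}^{2}\leq\cN\,\tn{n^{1/2}u}$.
\end{pro}

\begin{proof}
We may assume $f\in L^{2}$, since by Hardy's inequality the truncations $f1_{|x|>s}$ converge to $f$ in the dual of $H^{1}_{b}$ as $s\to0$. Define
\[
P(r)=r^{-2}\big(\|Tv\|_{S}^{2}+c_{d}\|v\|_{S}^{2}\big),
\qquad
E(r)=\|v'\|_{S}^{2}+\|n^{1/2}v\|_{S}^{2}-P(r).
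\]
By \eqref{ode} and \eqref{Aprime},
\[
E'=\frac{2P}{r}+\int_{S}n'|v|^{2}+\frac2r\Re\int_{S}iB_{\tau}v\cdot\overline{Tv}+2\Re\int_{S}(g-i\eps v)\overline{v'} .
\]
Since $2r^{-1}|B_{\tau}v||Tv|\leq r|B_{\tau}v|^{2}+r^{-3}|Tv|^{2}$, it follows that
\begin{equation}\label{Eprime}
E'\geq\frac Pr-\int_{S}\big((n')_{-}+r|B_{\tau}|^{2}\big)|v|^{2}-2\big(\|g\|_{S}+\eps\|v\|_{S}\big)\|v'\|_{S}.
\end{equation}
Summing over the annuli $C(j)$, we obtain from \eqref{beta}
\begin{equation}\label{dyadic}
\int\big((n')_{-}+r|B_{\tau}|^{2}\big)|u|^{2}\,dx\leq\beta\,\tn{n^{1/2}u}^{2}.
\end{equation}
Multiply \eqref{Eprime} by $\min\{r/R,1\}$ and integrate by parts. There are no boundary terms, because $E$ is integrable and hence $\liminf_{r\to0}r|E|=\liminf_{r\to\infty}|E|=0$. The two terms $R^{-1}\int_{0}^{R}P$ cancel, and we are left with
\begin{multline}\label{basic}
\frac1R\int_{0}^{R}\big(\|v'\|_{S}^{2}+\|n^{1/2}v\|_{S}^{2}\big)\,dr+\int_{R}^{\infty}\frac Pr\,dr\\
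\leq\beta\,\tn{n^{1/2}u}^{2}+2\int_{0}^{\infty}\big(\|g\|_{S}+\eps\|v\|_{S}\big)\|v'\|_{S}\,dr .
\end{multline}

Let $M^{2}$ be the supremum over $R$ of the first term. It is finite, because the right-hand side is finite by Hardy's inequality. Identity \eqref{id1} with $\varphi=1$ gives
\[
\eps\|u\|_{2}^{2}\leq\cN\tn{n^{1/2}u}\leq\cN M,
\qquad
\|\Db u\|_{2}^{2}\leq\|n\|_{\infty}\|u\|_{2}^{2}+\cN M .
\]
Thus $\eps\|u\|_{2}\|\Db u\|_{2}\leq(\eps+\|n\|_{\infty})^{1/2}\cN M$. We also have $\int\|v'\|_{S}^{2}\,dr\leq C\|\Db u\|_{2}^{2}$ and $\int\|g\|_{S}\|v'\|_{S}\,dr\leq\|n\|_{\infty}^{1/2}\cN M$. So the right-hand side of \eqref{basic} is at most
\[
\beta M^{2}+C(\eps+\|n\|_{\infty})^{1/2}\cN M .
\]
Taking the supremum over $R$ bounds $M$, as $\beta<1$. Letting $R\to0$ then bounds $\int|\Dt u|^{2}/r$. The remaining terms of \eqref{MC} are controlled by these two, by \eqref{dict} and \eqref{hardy}.
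\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
By \eqref{beta}, $\int_{0}^{\infty}((\log n)')_{-}\,dr\leq\frac12\log2$ on almost every ray. Hence $n\leq\sqrt2\max n_{\infty}$, and Proposition \ref{apriori} applies. Let $R_{0}=\max\{1,2\Gamma\}$, so that $n\geq n_{0}/2$ for $r\geq R_{0}$. Set $U^{2}=|u|^{2}+|\Db u|^{2}$ for $r\geq R_{0}$, and $U=0$ elsewhere. Proposition \ref{apriori} and \eqref{dyadic} give
\begin{equation}\label{known}
J:=\int\Big(\frac{|\Dt u|^{2}}{r}+r|B_{\tau}u|^{2}+\frac{U^{2}}{r^{2}}+(|f|+\eps|u|)U\Big)\leq C(1+\eps)\cN^{2}.
\end{equation}

Write the equation as $\Db^{2}u+n_{\infty}u=h$, where $h=f-i\eps u-(n-n_{\infty})u$. Let $Y=\nabla_{\omega}n_{\infty}$. Let $0\leq\chi(r)\leq1$ be smooth, supported in $r>R_{0}$ and equal to one for $r\geq2R_{0}$. We apply \eqref{id2} with $m=n_{\infty}$ and
\[
X=\chi Y,\qquad \varphi=\frac12\diver X+\kappa\frac{\chi|Y|^{2}}{r},\qquad \kappa=\frac1{4\max n_{\infty}} .
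\]
Since $X\cdot\nabla n_{\infty}=\chi|Y|^{2}/r$, the left-hand side of \eqref{id2} is
\[
\int\frac{\chi|Y|^{2}}{r}\Big(\kappa|\Db u|^{2}+\big(\tfrac12-\kappa n_{\infty}\big)|u|^{2}\Big)
\geq\min\{\kappa,\tfrac14\}\,I,
\qquad
I:=\int\frac{\chi|Y|^{2}U^{2}}{r}<\infty .
\]

The field $Y$ is tangential and homogeneous of degree zero. Therefore $x_{j}\partial_{j}Y_{k}=0$ and $x_{k}\partial_{j}Y_{k}=-Y_{j}$, which gives
\[
\partial_{j}Y_{k}\,(\Db u)_{j}\overline{(\Db u)_{k}}
=\partial_{j}Y_{k}\,(\Dt u)_{j}\overline{(\Dt u)_{k}}-\frac1r\,(Y\cdot\Dt u)\,\overline{\Dr u}.
\]
For the other terms on the right of \eqref{id2} we use
\begin{gather*}
|Y_{k}B_{kj}(\Db u)_{j}|\leq|Y|\big(|B_{\tau}||\Dr u|+|B||\Dt u|\big),
\qquad
|Y\cdot\Db u|\leq|Y||\Dt u|,\\
|B|+|n-n_{\infty}|+|\nabla Y|+|\varphi|\leq C/r,
\qquad
|\nabla\varphi|+|\chi'|\leq C/r^{2}
\qquad(r\geq R_{0}).
\end{gather*}
So each integrand on the right of \eqref{id2} is bounded by a constant times
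\[
\frac{\chi|Y|U}{r}\big(|\Dt u|+r|B_{\tau}u|\big)+\frac{|\Dt u|^{2}}{r}+\frac{U^{2}}{r^{2}}+(|f|+\eps|u|)U .
\]
By the Cauchy--Schwarz inequality, $I\leq CI^{1/2}J^{1/2}+CJ$. Hence $I\leq CJ$, and \eqref{energyest} follows from \eqref{known}.
\end{proof}

\section{Limiting absorption principle}\label{lap}

In this section the hypotheses are those of Theorem \ref{sommerfeld}, and $a=n^{1/2}$.

\subsection{Sommerfeld radiation condition}

\begin{pro}\label{uniform}
For $0<\eps\leq1$, the solution of \eqref{He} satisfies \eqref{rad}.
\end{pro}

\begin{proof}
Normalize $\int(1+|x|)^{1+\delta}|f|^{2}=1$, so that $\cN\leq C$. By Proposition \ref{apriori}, for every $s>1$,
\begin{equation}\label{weights}
\int_{1}^{\infty}\Big(r^{-s}\big(\|v\|_{S}^{2}+\|v'\|_{S}^{2}\big)+r^{-3}\|Tv\|_{S}^{2}+\eps\|v\|_{S}^{2}\Big)dr\leq C_{s}.
\end{equation}
We also have $\int r(|u|^{2}+|\Db u|^{2})<\infty$, although not uniformly in $\eps$. To see this, take $\varphi=\min\{r,L\}$ in \eqref{id1}, use first the imaginary and then the real part, and let $L\to\infty$. This makes all the integrals below convergent.

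In Steps 1 and 2, norms and scalar products are those of $L^{2}(\R\times S)$. For $r\leq1$ we replace $n$ and $A$ by their values at $r=1$, and we put $\rho=\max\{r,1\}$. By \eqref{Aprime} and \eqref{short}, $|A'|\leq C\rho^{-\mu}$. Let $D=-i\partial_{r}$. A function $G(\xi)$ acts as the Fourier multiplier $G(D)$, so that
\begin{equation}\label{TG}
TG=GT+i[A,G].
\end{equation}
Fix a smooth $\theta(r)$ equal to zero for $r\leq1$ and to one for $r\geq2$.

By \eqref{beta} and \eqref{symbol}, the function $\tilde n=(r^{2}n)'/(2r)=n+rn'/2$ is bounded and at least $3n/4$ for $r\geq1$. Choose $0<k_{1}<k_{2}$ such that $n$ and $\tilde n$ take their values in $[2k_{1}^{2},k_{2}^{2}/2]$ there. Fix $F\in C_{c}^{\infty}(-\infty,0)$ which equals one on $[-k_{2},-k_{1}]$, is nondecreasing to the left of this interval, and is nonincreasing to its right.

\medskip
\textbf{Step 1. The incoming frequencies.}
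Let $\sigma=\min\{1/4,\mu/3,\delta/6\}$ and $y=\theta r^{\sigma-1}v$. Multiplying \eqref{ode} by $\theta r^{1+\sigma}$, we get
\begin{equation}\label{eqy}
(r^{2}y')'-2\sigma ry'+r^{2}(n+i\eps)y-T^{*}Ty=h .
\end{equation}
Here $h$ is the sum of $\theta r^{1+\sigma}g$, a constant multiple of $y$, and terms $O(|v|+|v'|)$ supported in $1\leq r\leq2$. By \eqref{weights} and $6\sigma\leq\delta$,
\begin{equation}\label{boundsy}
\|\rho^{\frac12-2\sigma}y\|+\|y'\|+\|\rho^{-\frac12-\sigma}Ty\|+\|\rho^{2\sigma-\frac12}h\|\leq C .
\end{equation}

We pair \eqref{eqy} with $Fy$ and take the imaginary part. By Lemma \ref{conv}(i), $|\ip{h}{Fy}|\leq C$. Since $\ip{Ty}{FTy}$ is real, \eqref{TG} and the same lemma give
\[
|\Im\ip{Ty}{TFy}|\leq|\ip{Ty}{[A,F]y}|\leq C\|\rho^{-\frac12-\sigma}Ty\|\,\|\rho^{\frac12+\sigma-\mu}y\|\leq C,
\]
because $3\sigma\leq\mu$. Next we use Lemma \ref{conv}(ii) with $m=r^{2}$ and $m=r^{2}n$, together with the relation $rDy=D(ry)+iy$:
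\begin{align*}
\Im\ip{(r^{2}y')'}{Fy}&=-\Im\ip{r^{2}y'}{Fy'}=\Re\ip{ry}{\xi^{2}F'y}+O(1),\\
-\Im\ip{ry'}{Fy}&=\Re\ip{ry}{-\xi Fy},\\
\Im\ip{r^{2}ny}{Fy}&=-\Re\ip{r\tilde ny}{F'y}+O(1).
\end{align*}
Altogether,
\begin{equation}\label{comm}
2\sigma\Re\ip{ry}{-\xi Fy}+\Big(\Re\ip{ry}{\xi^{2}F'y}-\Re\ip{r\tilde ny}{F'y}\Big)+\eps\Re\ip{r^{2}y}{Fy}\leq C .
\end{equation}

By Lemma \ref{conv}(iii), any term $\Re\ip{m^{2}y}{Gy}$ with $G\geq0$ and $m$ Lipschitz in $r\geq1$ is at least $-C$. The last term in \eqref{comm} has this form. For the parenthesis, write $F'=G_{2}-G_{1}$, where $G_{1},G_{2}\geq0$ are supported in $[-k_{1},0]$ and $(-\infty,-k_{2}]$ respectively. Then
\[
(\xi^{2}-\tilde n)F'=(\xi^{2}-k_{2}^{2})G_{2}+(k_{1}^{2}-\xi^{2})G_{1}+(k_{2}^{2}-\tilde n)G_{2}+(\tilde n-k_{1}^{2})G_{1}.
\]
So the parenthesis is a sum of four terms of the same form. In them, $m^{2}$ is $r$, $r(k_{2}^{2}-\tilde n)$ or $r(\tilde n-k_{1}^{2})$. Each $m$ is Lipschitz, because $m^{2}\geq k_{1}^{2}r$ and $(m^{2})'$ is bounded by \eqref{symbol}.

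Thus the first term of \eqref{comm} is at most $C$. With $Z=\rho^{1/2}y$, Lemma \ref{conv}(iii) turns this into $\ip{Z}{-\xi FZ}\leq C$. As $(1+\xi^{2})F^{2}\leq-C\xi F$, we conclude that
\begin{equation}\label{incoming}
\|FZ\|+\|\xi FZ\|\leq C .
\end{equation}

\medskip
\textbf{Step 2. The other frequencies.}
Let $z=\theta r^{-1/2}v=\rho^{-\sigma}Z$ and $w=(D-a)z$. Our goal is $\|w\|\leq C$. By \eqref{weights},
\begin{equation}\label{boundsz}
\|z/\rho\|+\|z'/\rho\|+\|Tz/\rho\|+\eps\|z\|+\|Z/\rho\|\leq C .
\end{equation}
The functions $\rho^{-\sigma}$ and $a\rho^{-\sigma}$ are bounded and have radial derivative $O(1/\rho)$. Commuting them with $\xi F$ and $F$ by Lemma \ref{conv}(i), we get from \eqref{incoming}
\begin{equation}\label{Fw}
\|Fw\|\leq C .
\end{equation}
Moreover $(D+a)w=-z''-nz+ia'z$. Hence \eqref{ode} and \eqref{boundsz} give
\begin{equation}\label{factor}
(D+a)w=-\rho^{-2}T^{*}Tz+h_{1},\qquad \|h_{1}\|\leq C .
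\end{equation}

Let $k_{0}=(k_{1}+k_{2})/2$ and $q(\xi)=(1-F(\xi))/(\xi+k_{0})$. This function is smooth, and $|q|\leq2/(k_{2}-k_{1})$. The values of $a$ lie in a compact subinterval of $(k_{1},k_{2})$, so
\[
\kappa:=\sup|a-k_{0}|\,\sup|q|<1 .
\]
We pair \eqref{factor} with $qw$. Since $\ip{(D+k_{0})w}{qw}=\|w\|^{2}-\ip{w}{Fw}$, we find
\begin{equation}\label{absorb}
(1-\kappa)\|w\|^{2}\leq\|w\|\|Fw\|+C\|w\|\|h_{1}\|+\|Tz/\rho\|\,\|T(qw)/\rho\| .
\end{equation}
To bound the last factor, note that $qw=z-Fz-q\big((a+k_{0})z\big)$. For $G=F$ or $G=q$, \eqref{TG} and Lemma \ref{conv}(i) give
\[
\|T(G\zeta)/\rho\|\leq C\big(\|T\zeta/\rho\|+\|\zeta/\rho\|\big).
\]
We apply this with $\zeta=z$ and $\zeta=(a+k_{0})z$. Since $\nabla_{\omega}a$ is bounded, \eqref{boundsz} yields $\|T(qw)/\rho\|\leq C$. So \eqref{absorb} reads $\|w\|^{2}\leq C\|w\|+C$, and therefore $\|w\|\leq C$.

For $r\geq2$, \eqref{dict} shows that $iw=r^{(d-2)/2}e^{i\phi}(\Dr u-iau)+O(|z|/r)$. Together with the tangential bound in \eqref{MC}, this gives
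\[
\int_{|x|\geq2}|\Db u-ia\omega u|^{2}\frac{dx}{|x|}\leq C .
\]

\medskip
\textbf{Step 3. The origin.}
Let $\zeta\geq0$ be a smooth cutoff supported in $|x|\leq3$ and equal to one for $|x|\leq2$. For $s>0$ put $\varphi=\zeta\,(r^{2}+s^{2})^{-1/2}$. The second factor is superharmonic because $d\geq3$, so $\Delta\varphi\leq C$ uniformly in $s$. The real part of \eqref{id1} and \eqref{MC} give
\[
\int\varphi|\Db u|^{2}=\int\Big(\varphi n+\frac12\Delta\varphi\Big)|u|^{2}-\Re\int\varphi f\bar u
\leq C\int_{|x|\leq3}\Big(\frac{|u|^{2}}{r^{2}}+|f|^{2}\Big)\leq C .
\]
Letting $s\to0$, we obtain $\int_{|x|\leq2}(|\Db u|^{2}+|u|^{2})/r\leq C$. This completes the proof.
\end{proof}

\subsection{Uniqueness result}

\begin{pro}\label{unique}
If $\Db^{2}u+nu=0$ and $\int_{|x|\geq1}|\Db u-ia\omega u|^{2}/r<\infty$, then $u=0$.
\end{pro}

\begin{proof}
The imaginary part of \eqref{id1}, for radial $\varphi$, shows that $\Im\int_{|x|=r}\bar u\,\Dr u=0$ for almost every $r$. Hence
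\[
\int_{|x|=r}a|u|^{2}=-\Im\int_{|x|=r}\bar u\,(\Dr u-iau).
\]
As $a\geq n_{0}^{1/2}$, the Cauchy--Schwarz inequality and the hypothesis give
\[
\int_{|x|\geq1}\frac{|u|^{2}+|\Db u|^{2}}{r}<\infty .
\]
It follows that $\liminf_{r\to\infty}|E|=0$ and, using Hardy's inequality near the origin, that $\tn{n^{1/2}u}<\infty$. So \eqref{basic} holds with $g=0$ and $\eps=0$. It gives $\tn{n^{1/2}u}^{2}\leq\beta\tn{n^{1/2}u}^{2}$, whence $u=0$.
\end{proof}

\section{Explicit radiation condition. Proof of Theorem \ref{sommerfeld}}\label{secexplicit}

\begin{proof}[Proof of Theorem \ref{sommerfeld}]
Let $u_{\eps}$ solve \eqref{He}. By Proposition \ref{apriori}, $u_{\eps}$ and $\Db u_{\eps}$ are bounded in $L^{2}_{loc}$. Along any sequence $\eps\to0$, a subsequence converges weakly to a pair $u,\Db u$, and $u$ solves \eqref{H0}. The estimates of Propositions \ref{apriori} and \ref{uniform} pass to the limit by lower semicontinuity. This gives \eqref{rad} and
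\[
\tn{u}^{2}\leq C\int(1+|x|)^{1+\delta}|f|^{2}.
\]
Proposition \ref{unique} gives uniqueness, and hence convergence of the whole family.

Under the last hypothesis of the theorem, $|n^{1/2}-n_{\infty}^{1/2}|\leq Cr^{-\nu}$ for $r\geq1$. Therefore
\[
\int_{|x|\geq1}|n^{1/2}-n_{\infty}^{1/2}|^{2}\frac{|u|^{2}}{r}\leq C\tn{u}^{2},
\]
and \eqref{radinf} follows from \eqref{rad}.
\end{proof}

When the hypotheses of both theorems hold, \eqref{energyest} passes to the limit in the same way.

\begin{remark}\label{example}
The following example, of Wigner--von Neumann type, shows that Theorem \ref{sommerfeld} fails without \eqref{short}, even for $n=1$. It is not needed for the proofs.

Let $d=4$ and $b=\gamma(r)(-x_{2},x_{1},-x_{4},x_{3})/r$. For $r\geq2r_{0}$ put
\[
p=(\log r)^{-3/2},\qquad \Phi'=(1-p)^{1/2},\qquad \gamma=p^{1/2}\big(1+r^{-1}\cos2\Phi\big)^{1/2},
\]
and cut $\gamma$ off smoothly so that it vanishes for $r\leq r_{0}$. Then $r|B_{\tau}|=|(r\gamma)'|\leq C(\log r)^{-3/4}$, so \eqref{beta} holds for large $r_{0}$. Take a nonzero radial $f\in C_{c}^{\infty}$, $f\geq0$, supported close to the origin. Suppose that a solution $u$ of \eqref{H0} makes the left-hand side of \eqref{rad} finite.

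The spherical mean $u_{*}$ of $u$ solves $\Delta u_{*}+(1-\gamma^{2})u_{*}=f$. For large $r$, write $v=r^{3/2}u_{*}$ as $c_{+}v_{+}+c_{-}v_{-}$ by variation of constants, with $v_{\pm}=(\Phi')^{-1/2}e^{\pm i\Phi}$. One finds
\[
c_{\pm}'=\pm\frac{1}{2i}Wvv_{\mp},\qquad W=\frac pr\cos2\Phi+O(r^{-2}).
\]
Since $\int_{r}^{\infty}|W|=O((\log r)^{-1/2})$, the $c_{\pm}$ converge at this rate. Now $|v'-iv|=2|c_{-}|+O(p)$, so the radiation condition says $\int^{\infty}|c_{-}|^{2}\,dr/r<\infty$. This forces $c_{-}(\infty)=0$. Using $e^{2i\Phi}\cos2\Phi=\frac12(1+e^{4i\Phi})$, we then get
\[
c_{-}(r)=\frac{c_{+}(\infty)}{2i}(\log r)^{-1/2}+O\big((\log r)^{-1}\big),
\]
which forces $c_{+}(\infty)=0$ as well. Hence $u_{*}$ has compact support. Green's formula gives $\int fu_{0}=0$, where $u_{0}$ is the radial solution of $\Delta u_{0}+(1-\gamma^{2})u_{0}=0$ with $u_{0}(0)=1$. This is impossible, since $u_{0}>0$ on the support of $f$.
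\end{remark}

\section{Appendix}

The first lemma contains the usual identities of the multiplier method; compare \cite{PV1,F,Z}.

\begin{lem}
{\rm(i)} Let $u$ solve \eqref{He} with $\eps\geq0$. Let $\varphi$ be real, bounded and Lipschitz, with compact support unless $u\in H^{1}_{b}$. Then
\begin{equation}\label{id1}
\int\varphi\big(|\Db u|^{2}-(n+i\eps)|u|^{2}\big)+\int\nabla\varphi\cdot\Db u\,\bar u=-\int\varphi f\bar u .
\end{equation}

{\rm(ii)} Let the vector field $X$ and the functions $\varphi,m$ be real and $C^{1}$ in $|x|>1$, and bounded there with their derivatives. Suppose that $X$ and $\varphi$ are supported in $|x|>1$. Suppose also that, in this region, $B$ is bounded and $u\in H^{1}_{b}$ solves $\Db^{2}u+mu=h\in L^{2}$. Then
\begin{align}\label{id2}
&\int\Big(\varphi-\frac12\diver X\Big)\big(|\Db u|^{2}-m|u|^{2}\big)+\frac12\int X\cdot\nabla m\,|u|^{2}\\
&\qquad=-\Re\int\partial_{j}X_{k}\,(\Db u)_{j}\overline{(\Db u)_{k}}-\Im\int X_{k}B_{kj}(\Db u)_{j}\,\bar u\notag\\
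&\qquad\quad-\Re\int\nabla\varphi\cdot\Db u\,\bar u-\Re\int h\,\overline{(X\cdot\Db u+\varphi u)} .\notag
\end{align}
\end{lem}

\begin{proof}
For (i), test the equation with $\varphi u$. In (ii), a cutoff at infinity and a partition of unity reduce us to $X$ and $\varphi$ supported in a ball where $B$ is bounded. The identity is gauge invariant, so we may assume $\diver b=0$ in that ball. Elliptic regularity then gives $b\in W^{1,p}_{loc}$ for all $p<\infty$, and $u\in H^{2}_{loc}$. Multiply the equation by $\overline{X\cdot\Db u+\varphi u}$, take the real part and integrate by parts, using
\[
[(\Db)_{j},(\Db)_{k}]=iB_{kj},\qquad 2\Re\big(\zeta\,\overline{X\cdot\Db\zeta}\big)=X\cdot\nabla|\zeta|^{2}
\]
with $\zeta=u$ and $\zeta=(\Db u)_{j}$.
\end{proof}

The second lemma takes place in $L^{2}(\R\times S)$, with $\rho=\max\{r,1\}$ and a scalar product linear in its first argument. Part (iii) is the IMS localization formula.

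\begin{lem}\label{conv}
Let $G(\xi)$ be real and square integrable together with all its derivatives. Let $m=m(r,\omega)$ be real.

{\rm(i)} For every $s\in\R$, $\|\rho^{s}Gy\|\leq C\|\rho^{s}y\|$. If $|m'|\leq\rho^{-\alpha}$ with $\alpha\geq0$, then
\[
\|\rho^{s}[m,G]y\|\leq C\|\rho^{s-\alpha}y\| .
\]
In {\rm(ii)} and {\rm(iii)}, $y$ vanishes for $r<1$, $\rho y\in L^{2}$, $m$ is locally bounded, and suprema are taken over $r\geq1$.

{\rm(ii)} $\Im\ip{my}{Gy}=-\frac12\Re\ip{m'y}{G'y}+O\big(\sup|m''|\,\|y\|^{2}\big)$.

{\rm(iii)} $\Re\ip{m^{2}y}{Gy}=\ip{my}{G(my)}+O\big(\sup|m'|^{2}\,\|y\|^{2}\big)$.
\end{lem}

\begin{proof}
The operator $G$ is convolution in $r$ with a kernel $\check G$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $\int(1+|t|)^{N}|\check G(t)|\,dt<\infty$ for every $N$. We use Young's inequality for each fixed $\omega$.

Part (i) follows from
\[
\rho(r)\leq(1+|r-t|)\rho(t),\qquad |m(r)-m(t)|\leq(1+|r-t|)^{1+\alpha}\rho(t)^{-\alpha}.
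\]
For (ii), we have
\[
2i\,\Im\ip{my}{Gy}=\iiint\check G(r-t)\big(m(t)-m(r)\big)y(t)\overline{y(r)}\,dt\,dr\,d\omega .
\]
Insert $m(t)-m(r)=-(r-t)m'(t)+O(|r-t|^{2}\sup|m''|)$, and observe that $t\check G(t)$ is the kernel of $iG'$. For (iii), the difference of the two quadratic forms has kernel $\frac12\check G(r-t)(m(r)-m(t))^{2}$.
\end{proof}

\end{document}
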